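\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\cont}{\mathfrak c}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\title{Point-finite coverings by balls and octahedral norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\ell_1$ has no star-finite covering by balls, which settles a problem left open by De Bernardi, Russo, Sezgek and Somaglia. This comes from a general statement:
{\it if a separable Banach space with an octahedral norm is covered by closed balls of positive radii, then infinitely many of them contain one and the same ball.}
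In particular $\ell_1$, $L_1[0,1]$ and $C[0,1]$ have neither point-finite coverings nor tilings by balls.

\noindent We also prove that $\ell_1(\kappa)$ has a point-finite covering by balls if and only if $\kappa^{\aleph_0}=\kappa$, and that a separable space $C(K)$ can be tiled by balls if and only if the isolated points of $K$ are dense.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Corson \cite{cor}, {\it an infinite-dimensional reflexive space has no locally finite covering by bounded convex sets}. No such obstruction exists for point-finite coverings, which every Banach space admits even by bounded convex bodies \cite{mz}. For coverings by \emph{balls} the answer depends on the norm. The space $c_0$ has a locally finite tiling by unit balls, and Klee \cite{klee} proved that $\ell_1(\kappa)$ is a disjoint union of closed unit balls whenever $\kappa^{\aleph_0}=\kappa$. In the same paper he raised the problem of point-finite coverings of the spaces $\ell_p(\kappa)$ by balls; see also \cite[Question 1.1]{flz}.

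For separable spaces and $1<p<\infty$ there are no such coverings. This was proved by Fonf and Zanco \cite{fz} for $p=2$, and by Fonf, Levin and Zanco \cite{flz} for all spaces that are uniformly rotund and uniformly smooth. De Bernardi \cite{deb} extended the latter result to density less than the continuum.\footnote{The introduction of \cite{drs} quotes this result for $1\le p<\infty$. Its hypotheses exclude $p=1$, and the later paper \cite{drss} treats that case as open.} De Bernardi, Somaglia and Vesel\'y \cite{dsv} studied the smaller class of star-finite coverings by balls. They excluded them in $c_0$ and in infinite-dimensional Banach spaces that are locally uniformly rotund or uniformly Fr\'echet smooth. None of these results applies to $\ell_1$, and the following problem remained.

\begin{que}\label{que}
Does $\ell_1$ admit a star-finite covering by balls, or at least a point-finite one?
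\end{que}

The star-finite problem is taken up by De Bernardi, Russo, Sezgek and Somaglia \cite{drss}, whose partial answer is the closest earlier work. They prove that for $\kappa<2^{\aleph_0}$ the space $\ell_1(\kappa)$ has no tiling by balls, and no covering by balls in which each member meets at most $n$ others, for a fixed $n$. Both proofs pass to a finite-dimensional subspace. That method cannot answer Question \ref{que}, because every normed space of countable dimension does have a star-finite covering by balls \cite{dsv}.

We answer Question \ref{que} in the negative. Call a family of balls \emph{sparse} if no ball is contained in infinitely many of its members. Tilings, star-finite families and point-finite families are all sparse. The definition of $\delta$-average roughness is recalled below; octahedral norms, among them the norm of $\ell_1$, have this property with $\delta=2$.

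\begin{thm}\label{main}
Let $X$ be a Banach space whose norm is $\delta$-average rough for some $\delta>0$. If a countable sparse family of balls covers $B(x_0,R)$, then one of its members contains $B(x_0,\delta R/2)$. Moreover, no countable sparse family of balls covers $X$.
\end{thm}

In a separable space every sparse family is countable. For the spaces $\ell_1(\kappa)$ we can dispense with countability, and it turns out that Klee's cardinals are the only possible ones. This solves his problem completely for $p=1$.

\begin{thm}\label{kappa}
For an infinite cardinal $\kappa$ the following assertions are equivalent:
\begin{enumerate}
\item[(i)] $\kappa^{\aleph_0}=\kappa$;
\item[(ii)] $\ell_1(\kappa)$ is a disjoint union of balls of radius one;
\item[(iii)] $\ell_1(\kappa)$ has a tiling by balls;
\item[(iv)] $\ell_1(\kappa)$ has a star-finite covering by balls;
\item[(v)] $\ell_1(\kappa)$ has a point-finite covering by balls;
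\item[(vi)] $\ell_1(\kappa)$ has a sparse covering by balls.
\end{enumerate}
\end{thm}

Section \ref{sec:descent} contains the basic tool, Proposition \ref{descent}, which finds a point where countably many functions are all negative. The point is the sum of a series of perturbations, in the tradition of the proofs of James' compactness theorem and of Simons' sup--limsup theorem \cite{sim}. Here the perturbations decay slowly, so that each is small compared with the sum of those that follow.

In Section \ref{sec:rough} we prove Theorem \ref{main} and deduce a characterization of octahedral norms, see Corollary \ref{char}. Section \ref{sec:kappa} contains the proof of Theorem \ref{kappa}. In Section \ref{sec:ck} we determine which separable $C(K)$ spaces can be tiled by balls, see Theorem \ref{ck}. This gives new tilings, for instance of the space $c$ of convergent sequences.

\subsection{Notation and terminology}

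All spaces are real and nonzero, $S_X$ is the unit sphere of $X$, and $\cont=2^{\aleph_0}$. A \emph{ball} is a closed ball $B(c,r)$ of radius $r>0$; no bounds on the radii are assumed. The \emph{depth} of a point $x$ in $B=B(c,r)$ is
\[ d_B(x):=r-\|x-c\|. \]
Thus $x\in B$ if and only if $d_B(x)\ge0$, and for $\varepsilon>0$ we have $B(x,\varepsilon)\subset B$ if and only if $d_B(x)\ge\varepsilon$.

A family of sets is \emph{point-finite} if every point belongs to finitely many members, and \emph{star-finite} if every member meets finitely many members. A \emph{tiling by balls} is a covering by balls with pairwise disjoint interiors. A sparse family has cardinality at most the density character of the space. Indeed, each member contains a ball with rational radius and centre in a fixed dense set, and each such ball lies in finitely many members.

For $z\in X$ and $h\in X\setminus\{0\}$ we put
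\[ Q(z,h):=\frac{\|z+h\|+\|z-h\|-2\|z\|}{\|h\|}\in[0,2]. \]
The norm is \emph{$\delta$-average rough} \cite{dev} if
\[ \limsup_{\|h\|\to0}\ \frac1m\sum_{i=1}^m Q(y_i,h)\ge\delta \]
for all $m\in\N$ and $y_1,\dots,y_m\in S_X$, repetitions being allowed. It is \emph{octahedral} if for all $y_1,\dots,y_m\in S_X$ and $\varepsilon>0$ there is $u\in S_X$ with $\|y_i+u\|>2-\varepsilon$ for every $i$; see \cite{god,hlp} for equivalent definitions.

An octahedral norm is $2$-average rough. To see this, fix $0<t<1$ and apply the definition to the points $\pm y_i$ with $\varepsilon=t^2$. Then $\|y_i\pm tu\|>1+t-t^2$, so $Q(y_i,tu)\ge2-2t$. Standard examples of octahedral spaces are the infinite-dimensional $L_1(\mu)$ spaces and the spaces $C(K)$ with $K$ perfect.

\section{A descent principle}\label{sec:descent}

Let $Z$ be a Banach space and $\eta>0$. We say that a family $\F$ of $1$-Lipschitz functions $Z\to\R$ is \emph{$\eta$-descending} if, for every $x\in Z$, every $t>0$ and every finite $F\subset\F$, there is $y\in Z$ such that
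\[ \|y-x\|\le t\qquad\text{and}\qquad f(y)\le f(x)-\eta t\quad\text{for all }f\in F. \]

\begin{pro}\label{descent}
Let $\F$ be a countable $\eta$-descending family on a Banach space $Z$ such that
\begin{equation}\label{finite}
\{f\in\F\colon f(x)>\varepsilon\}\text{ is finite for all }x\in Z\text{ and }\varepsilon>0.
\end{equation}
If $R>0$ and $f(x_0)<\eta R$ for every $f\in\F$, then there is $z\in B(x_0,R)$ with $f(z)<0$ for every $f\in\F$. In particular, there is always a point of $Z$ at which all members of $\F$ are negative.
\end{pro}

\begin{proof}
We may assume that $\F\neq\emptyset$ and write $\F=\{f_n\colon n\in\N\}$, possibly with repetitions. Choose $q\in(0,1)$ with $2(1-q)<\eta q$, and put
\[ T_k:=Rq^k\quad(k\ge0),\qquad t_k:=T_{k-1}-T_k\quad(k\ge1). \]
Then
\begin{equation}\label{slow}
T_k=\sum_{j>k}t_j\quad(k\ge0)\qquad\text{and}\qquad 2t_k<\eta T_k\quad(k\ge1).
\end{equation}
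We construct points $x_k$, $k\ge1$, with the following properties:
\begin{enumerate}
\item[(a)] $\|x_k-x_{k-1}\|\le t_k$;
\item[(b)] $f(x_k)<\eta T_k$ for every $f\in\F$;
\item[(c)] $f_n(x_k)\le f_n(x_{k-1})-\eta t_k$ for $n\le k$.
\end{enumerate}
By hypothesis, (b) holds for $k=0$. Suppose that $x_{k-1}$ has been chosen. By \eqref{finite} the set
\[ F_k:=\{f_1,\dots,f_k\}\cup\{f\in\F\colon f(x_{k-1})>t_k\} \]
is finite. Hence there is $x_k$ satisfying (a) and $f(x_k)\le f(x_{k-1})-\eta t_k$ for all $f\in F_k$. This gives (c). For $f\in F_k$ it also gives
\[ f(x_k)<\eta T_{k-1}-\eta t_k=\eta T_k. \]
For $f\notin F_k$, the Lipschitz condition and \eqref{slow} yield
\[ f(x_k)\le f(x_{k-1})+t_k\le 2t_k<\eta T_k. \]
So (b) holds and the construction is complete.

By (a), the sequence $(x_k)$ converges to some $z\in B(x_0,R)$. Given $n$, we add the inequalities (c) for $k>n$ and use (b) to obtain
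\[ f_n(z)\le f_n(x_n)-\eta\sum_{k>n}t_k=f_n(x_n)-\eta T_n<0. \]
For the last assertion, note that $\sup_{f\in\F}f(0)<\infty$ by \eqref{finite}, so the first part applies with $x_0=0$ and $R$ large.
\end{proof}

\section{Coverings of average rough spaces}\label{sec:rough}

Average roughness says that several distances can be increased on average. To apply Proposition \ref{descent} we must increase all of them at once. We achieve this with an exponential potential, a standard device in the theory of prediction; see \cite[Chapter 2]{cl}.

\begin{lem}\label{simult}
Let the norm of $X$ be $\delta$-average rough and let $0<\eta<\delta/2$. Given $x,c_1,\dots,c_m\in X$ and $t>0$, there is $y\in B(x,t)$ such that
\[ \|y-c_i\|\ge\|x-c_i\|+\eta t\qquad(1\le i\le m). \]
Consequently, every family of functions of the form $a-\|\cdot-c\|$, with $a\in\R$ and $c\in X$, is $\eta$-descending.
\end{lem}

\begin{proof}
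Fix $\gamma>0$ with $\delta':=2\eta+4\gamma<\delta$.

\smallskip\noindent
\textbf{Claim:} Let $z_1,\dots,z_m\in X$, let $w_i\ge0$ with $\sum_i w_i=1$, and let $\tau>0$. Then there is $h\in X$ with $\|h\|=\tau$ and $\sum_i w_iQ(z_i,h)\ge\delta'$.

\smallskip
Put $y_i:=z_i/\|z_i\|$ if $z_i\ne0$, and let $y_i$ be any unit vector otherwise. The inequality defining average roughness holds with rational weights, by repeating points. It therefore holds with the weights $w_i$, since $0\le Q\le2$. So we can find $h_0\ne0$ with
\[ \|h_0\|\max_i\|z_i\|\le\tau\qquad\text{and}\qquad\sum_i w_iQ(y_i,h_0)\ge\delta'. \]
Let $h:=\tau h_0/\|h_0\|$. By convexity, $s\mapsto Q(y_i,sh_0)$ is nondecreasing on $(0,\infty)$. Hence, for $z_i\neq0$,
\[ Q(z_i,h)=Q(y_i,h/\|z_i\|)\ge Q(y_i,h_0). \]
The inequality $Q(z_i,h)\ge Q(y_i,h_0)$ also holds for $z_i=0$, as $Q(0,h)=2$. The claim follows.

\smallskip
Choose $\lambda>0$ with $\log m\le\lambda\gamma t$. Then choose $N\in\N$ such that $\tau:=t/N$ satisfies $\lambda\tau\le\min\{1,\gamma\}$. Define
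\[ \Phi(y):=\sum_{i=1}^m\exp\bigl(-\lambda(\|y-c_i\|-\|x-c_i\|)\bigr). \]
Given $y\in X$, let $w_i$ be the $i$-th term of this sum divided by $\Phi(y)$, and let $h$ be given by the claim for $z_i:=y-c_i$. The numbers $\Delta_i^\pm:=\|z_i\pm h\|-\|z_i\|$ satisfy
\[ |\Delta_i^\pm|\le\tau\qquad\text{and}\qquad\sum_i w_i(\Delta_i^++\Delta_i^-)\ge\delta'\tau. \]
Since $e^{-s}\le1-s+s^2$ for $|s|\le1$, we get
\[
\begin{split}
\frac{\Phi(y+h)+\Phi(y-h)}{2\Phi(y)}
&=\frac12\sum_i w_i\bigl(e^{-\lambda\Delta_i^+}+e^{-\lambda\Delta_i^-}\bigr)
\le1-\frac{\lambda\delta'\tau}{2}+\lambda^2\tau^2\\
&\le1-\lambda\tau(\eta+\gamma)\le e^{-\lambda\tau(\eta+\gamma)}.
\end{split}
\]
Thus from any point there is a step of length $\tau$ that multiplies $\Phi$ by at most $e^{-\lambda\tau(\eta+\gamma)}$. Starting at $x$, where $\Phi(x)=m$, and taking $N$ such steps, we reach $y\in B(x,t)$ with
\[ \Phi(y)\le m\,e^{-\lambda t(\eta+\gamma)}\le e^{-\lambda\eta t}. \]
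Each term of $\Phi(y)$ is then at most $e^{-\lambda\eta t}$, which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\B$ be a countable sparse family of balls and let $\F:=(d_B)_{B\in\B}$. Sparseness is exactly condition \eqref{finite} for $\F$. By Lemma \ref{simult}, $\F$ is $\eta$-descending for every $0<\eta<\delta/2$. The last assertion of Proposition \ref{descent} shows that $\B$ does not cover $X$.

Suppose now that no member of $\B$ contains $B(x_0,\delta R/2)$, that is, $d_B(x_0)<\delta R/2$ for all $B\in\B$. By \eqref{finite}, the supremum $M:=\sup_B d_B(x_0)$ is attained if it is positive. Hence $M<\delta R/2$, and we can choose $0<\eta<\delta/2$ with $M<\eta R$. Proposition \ref{descent} gives a point of $B(x_0,R)$ that lies in no member of $\B$.
\end{proof}

Since sparse families in separable spaces are countable, we obtain the answer to Question \ref{que}.

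\begin{cor}\label{separable}
Let $X$ be a separable Banach space whose norm is $\delta$-average rough for some $\delta>0$; for instance $\ell_1$, $L_1[0,1]$ or $C[0,1]$. In every covering of $X$ by balls, infinitely many members contain a common ball. In particular, $X$ has no point-finite covering, no star-finite covering and no tiling by balls.
\end{cor}

For $\delta=2$ the first assertion of Theorem \ref{main} has a converse. The corresponding characterization by finite families of balls is known; see \cite{god,hlp}.

\begin{cor}\label{char}
The norm of a Banach space is octahedral if and only if, whenever a countable sparse family of balls covers a ball $B$, one of its members contains $B$.
\end{cor}

\begin{proof}
Necessity is Theorem \ref{main} with $\delta=2$. If the norm is not octahedral, there are $y_1,\dots,y_m\in S_X$ and $0<\varepsilon<1$ such that the balls $B(-y_i,2-\varepsilon)$ cover $S_X$. They all contain the origin, so they cover $B(0,1)$. None of them contains $B(0,1)$, because $y_i\notin B(-y_i,2-\varepsilon)$.
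\end{proof}

\section{Coverings of $\ell_1(\kappa)$}\label{sec:kappa}

Theorem \ref{kappa} will follow from a lower bound on the size of a sparse covering. We begin with a weaker bound. The passage from ``uncountable'' to ``continuum'' through the perfect set property is the one used in \cite{drss}.

\begin{lem}\label{continuum}
If $\kappa$ is infinite, every sparse covering $\B$ of $\ell_1(\kappa)$ by balls has at least $\cont$ members.
\end{lem}

\begin{proof}
Fix a countably infinite set $A\subset\kappa$ and let $Y:=\ell_1(A)\subset\ell_1(\kappa)$. For $B=B(c,r)\in\B$ and $y\in Y$ we have
\begin{equation}\label{trace}
d_B(y)=r_B-\|y-c|_A\|,\qquad\text{where }r_B:=r-\|c|_{\kappa\setminus A}\|.
\end{equation}
Let $\B_0:=\{B\in\B\colon r_B>0\}$. Each member of $\B_0$ contains a ball of $\ell_1(\kappa)$ with rational radius and centre in a fixed countable dense subset of $Y$. As $\B$ is sparse, $\B_0$ is countable. Hence $G:=Y\setminus\bigcup\B_0$ is a $G_\delta$ subset of $Y$.

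Suppose that $G$ is countable. Consider on $Y$ the functions $d_B|_Y$, for $B\in\B_0$, together with the functions $-\|\cdot-y\|$, for $y\in G$. This countable family satisfies \eqref{finite}. It is $\frac12$-descending by \eqref{trace} and Lemma \ref{simult}, since $Y$ is octahedral. Proposition \ref{descent} gives a point of $Y$ that belongs neither to $\bigcup\B_0$ nor to $G$, which is impossible.

So $G$ is an uncountable Borel subset of a Polish space, and $|G|=\cont$ by \cite[Theorem 13.6]{kec}. The set $G$ is covered by $\B\setminus\B_0$. By \eqref{trace}, each member of $\B\setminus\B_0$ contains at most one point of $Y$. Therefore $|\B|\ge\cont$.
\end{proof}

We now run the construction of Proposition \ref{descent} along every branch of a tree.

\begin{pro}\label{count}
If $\kappa$ is infinite and $\B$ is a sparse covering of $\ell_1(\kappa)$ by balls, then $\kappa^{\aleph_0}\le|\B|\le\kappa$.
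\end{pro}

\begin{proof}
The upper bound holds because $\ell_1(\kappa)$ has density character $\kappa$. Together with Lemma \ref{continuum} it gives $\cont\le|\B|\le\kappa$; in particular $\kappa$ is uncountable.

By sparseness there is $R>0$ with $d_B(0)<R$ for all $B\in\B$. Put
\[ T_k:=R(3/4)^k,\qquad t_k:=T_{k-1}-T_k=T_k/3. \]
Split $\kappa$ into pairwise disjoint sets $\Gamma_s$ of cardinality $\kappa$, indexed by the finite sequences $s\in\kappa^{<\omega}$. Let $(e_\gamma)_{\gamma<\kappa}$ be the unit vector basis. We define points $x_s$ such that $x_s$ is supported in the union of the sets $\Gamma_{s'}$, with $s'$ a proper initial segment of $s$, and
\begin{equation}\label{tree}
d_B(x_s)<T_{|s|}\qquad\text{for all }B\in\B.
\end{equation}

Put $x_\emptyset:=0$. Suppose that $x_s$ is defined and $|s|=k-1$. The family
\[ \B_s:=\{B\in\B\colon d_B(x_s)>t_k\} \]
is finite. Remove from $\Gamma_s$ the supports of the centres of the members of $\B_s$. Only countably many points are removed, so the rest can be listed without repetitions as $\gamma(s^\frown\alpha)$, $\alpha<\kappa$. Define
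\[ x_{s^\frown\alpha}:=x_s+t_k\,e_{\gamma(s^\frown\alpha)}. \]
If $B\in\B_s$, both $x_s$ and the centre of $B$ vanish at the new coordinate, whence
\[ d_B(x_{s^\frown\alpha})=d_B(x_s)-t_k<T_k. \]
If $B\notin\B_s$, then $d_B(x_{s^\frown\alpha})\le2t_k<T_k$. Thus \eqref{tree} is preserved. Note that the map $\gamma$ is injective on the set of nonempty finite sequences.

For an infinite sequence $\sigma\in\kappa^\omega$ let
\[ z_\sigma:=\sum_{j\ge1}t_j\,e_{\gamma(\sigma|j)}. \]
Fix $B=B(c,r)\in\B$ and consider the countable set
\[ S_B:=\{s\neq\emptyset\colon\gamma(s)\in\supp c\}. \]
If $\sigma|j\notin S_B$ for all $j>k$, then \eqref{tree} gives
\[ d_B(z_\sigma)=d_B(x_{\sigma|k})-\sum_{j>k}t_j=d_B(x_{\sigma|k})-T_k<0. \]
Hence $z_\sigma\in B$ implies that infinitely many initial segments of $\sigma$ belong to $S_B$. These segments form a subset of $S_B$ that determines $\sigma$. So $z_\sigma\in B$ for at most $\cont$ sequences $\sigma$. Every $z_\sigma$ is covered, and therefore $\kappa^{\aleph_0}\le\cont\cdot|\B|=|\B|$.
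\end{proof}

\begin{proof}[Proof of Theorem \ref{kappa}]
The implication (i) $\Rightarrow$ (ii) is Klee's theorem \cite{klee}. The implications (ii) $\Rightarrow$ (iii) $\Rightarrow$ (vi) and (ii) $\Rightarrow$ (iv) $\Rightarrow$ (v) $\Rightarrow$ (vi) follow from the definitions. Finally, (vi) $\Rightarrow$ (i) is Proposition \ref{count}.
\end{proof}

\section{Tilings of $C(K)$}\label{sec:ck}

The tilings by balls listed as known in the introduction of \cite{drs} all derive from the even integer grid or from Klee's construction. The next proposition gives further ones. To locate the tile of a point we try the members of a dense sequence one after another, and discard each at the first coordinate where it fails. This resembles Gold's identification by enumeration \cite{gold}.

\begin{pro}\label{tiling}
Every separable closed subspace $X$ of $\ell_\infty$ that contains $c_0$ has a tiling by balls of radius one.
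\end{pro}

\begin{proof}
Let $(h_j)_{j\ge1}$ be dense in $X$. A \emph{word} is a finite, possibly empty, sequence
\[ s=\bigl((n_1,m_1),\dots,(n_k,m_k)\bigr), \]
where $1\le n_1<\dots<n_k$ are integers and $m_1,\dots,m_k$ are nonzero integers. We set $n_0:=0$ and $(n_{k+1},m_{k+1}):=(\infty,0)$, and define
\[
c_s(n):=\begin{cases}
h_j(n)&\text{if }n_{j-1}<n<n_j,\quad 1\le j\le k+1,\\
h_j(n)+2m_j&\text{if }n=n_j,\quad 1\le j\le k.
\end{cases}
\]
Since $c_s-h_{k+1}$ is finitely supported, $c_s\in X$. We show that the balls $B(c_s,1)$ tile $X$.

Let $s\ne s'$ be words and let $j$ be the first index with $(n_j,m_j)\ne(n_j',m_j')$. The number $n:=\min\{n_j,n_j'\}$ is finite, and $c_s(n)-c_{s'}(n)$ is a nonzero even integer. So $\|c_s-c_{s'}\|\ge2$, and the two balls have disjoint interiors.

Given $x\in X$, we build a word as follows. Suppose that $n_0,\dots,n_{j-1}$ have been chosen. If $|x(n)-h_j(n)|\le1$ for all $n>n_{j-1}$, we stop. Otherwise let $n_j$ be the first $n>n_{j-1}$ for which this fails, and choose an integer $m_j$ with
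\[ |x(n_j)-h_j(n_j)-2m_j|\le1. \]
Necessarily $m_j\ne0$. The process stops at the latest when it reaches an index $j$ with $\|x-h_j\|\le1$. The resulting word $s$ satisfies $\|x-c_s\|\le1$.
\end{proof}

\begin{thm}\label{ck}
For an infinite compact metric space $K$ the following assertions are equivalent:
\begin{enumerate}
\item[(i)] the isolated points of $K$ are dense in $K$;
\item[(ii)] $C(K)$ has a tiling by balls of radius one;
\item[(iii)] $C(K)$ has a covering by balls whose interiors form a point-finite family.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): The isolated points form an infinite sequence $(q_n)$. The map $x\mapsto(x(q_n))_n$ is a linear isometry of $C(K)$ onto a separable closed subspace of $\ell_\infty$. This subspace contains the unit vectors, and hence $c_0$, so Proposition \ref{tiling} applies.

(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i): Let $\B$ be a covering as in (iii). It is sparse, hence countable. Let $L$ be the closure of the set of isolated points, and suppose that $U:=K\setminus L$ is nonempty. Every nonempty open subset of $U$ is infinite. For $A\subset K$ write $\|x\|_A:=\sup_A|x|$, with $\|x\|_\emptyset:=0$.

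For $B(c,r)\in\B$ the set $\{x\in C(K)\colon\|x-c\|_L=r\}$ is closed. It has empty interior, since moving any of its points towards $c$ leaves the set. By Baire's theorem there is $x_0\in C(K)$ with $\|x_0-c\|_L\ne r$ for all $B(c,r)\in\B$. Put
\[ Z:=\{y\in C(K)\colon y|_L=0\},\qquad \B_0:=\{B(c,r)\in\B\colon\|x_0-c\|_L<r\}. \]
The members of $\B\setminus\B_0$ do not meet $x_0+Z$. For $B=B(c,r)\in\B_0$ define the $1$-Lipschitz function
\[ g_B(y):=r-\|x_0+y-c\|_U\qquad(y\in Z). \]
If $g_B(y)<0$, then $x_0+y\notin B$. If $g_B(y)>0$, then $x_0+y$ is an interior point of $B$. Hence the family $(g_B)_{B\in\B_0}$ satisfies \eqref{finite}.

This family is also $\frac12$-descending. Indeed, let $y\in Z$, $t>0$ and $B_i=B(c_i,r_i)\in\B_0$ for $1\le i\le m$. Put $\varphi_i:=x_0+y-c_i$ and choose distinct points $u_i\in U$ with
\[ |\varphi_i(u_i)|>\|\varphi_i\|_U-t/2. \]
By Tietze's theorem there is $v\in Z$ with $\|v\|\le t$, with $v(u_i)=t$ if $\varphi_i(u_i)\ge0$, and with $v(u_i)=-t$ otherwise. Then $g_{B_i}(y+v)\le g_{B_i}(y)-t/2$ for every $i$.

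Proposition \ref{descent} now gives $y\in Z$ with $g_B(y)<0$ for all $B\in\B_0$. The point $x_0+y$ is not covered by $\B$, a contradiction.
\end{proof}

\section{Final remarks and questions}

\begin{enumerate}
\item Completeness cannot be omitted from Theorem \ref{main}. The finitely supported sequences with the $\ell_1$-norm form an octahedral normed space, which has a star-finite covering by balls by \cite{dsv}. Klee's covering shows that countability cannot be omitted either.

\item The obstruction is isometric. Let $K$ be an uncountable compact metric space with dense isolated points. By Miljutin's theorem $C(K)$ is isomorphic to $C[0,1]$. Yet by Theorem \ref{ck} the first space can be tiled by balls and the second cannot. In particular, roughness cannot be replaced in Corollary \ref{separable} by the assumption that the space contains $\ell_1$.

\item By \cite{dev}, a norm is $\delta$-average rough exactly when all convex combinations of weak$^*$ slices of the dual ball have diameter at least $\delta$. So if a separable Banach space has a point-finite covering or a tiling by balls, its dual ball must have such combinations of arbitrarily small diameter.

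\item No infinite-dimensional separable Banach space is known to have a star-finite covering by balls \cite{drss}. We do not settle whether one exists. The previous remark gives a necessary condition.

\item Together with \cite{flz}, Corollary \ref{separable} shows that no infinite-dimensional separable space $L_p(\mu)$, $1\le p<\infty$, has a point-finite covering by balls. Theorem \ref{ck} gives the same conclusion for $C(K)$ when $K$ is metrizable and its isolated points are not dense. We do not know what happens when they are dense, even for the space $c$.
\end{enumerate}

\end{document}
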